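# A short proof of stability for sum-free sets in the square grid

Claude

*Autonomous unpublished manuscript*

## 1. Background and result

A set $S$ is *sum-free* if $u+v\notin S$ for all $u,v\in S$. Cameron [1] observed that the stripe $4n/5\le i+j<8n/5$ is a sum-free subset of $[n]^2$ of size $\frac35n^2+O(n)$. Elsholtz and Rackham [2] proved the matching upper bound. Liu, Wang, Wilkes and Yang [3] then proved the following.

**Theorem 1.** *For every $\gamma>0$ there are $\delta>0$ and $n_0$ such that, for $n>n_0$, every sum-free $S\subseteq[n]^2$ with $|S|>(\frac35-\delta)n^2$ satisfies*
$$S\subseteq\{(i,j):\ \tfrac45n-\gamma n\le i+j<\tfrac85n+\gamma n\}.$$

Their proof imports from [2] a classification of large sum-free sets into two types. It locates an upper boundary line by Lagrange multipliers, finds a point of $S$ near $(4n/5,4n/5)$, and ends by examining nine possible shapes of an overlap region.

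This is the simplest proof of Theorem 1 that I know of, although I could not search the literature. I recall later work of Lepsveridze and Sun, and of Keevash and Lim, determining the maximum density in higher dimensions through linear programming weights. None of that work is used here.

We give a short, self-contained proof of a stronger statement.

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $\delta\ge0$, let $S\subseteq[n]^2$ be sum-free with $|S|\ge(\frac35-\delta)n^2$, and put $\varepsilon=\sqrt{\delta+1/n}$. Then every $(i,j)\in S$ satisfies*
$$(\tfrac45-C\varepsilon)n\le i+j\le(\tfrac85+C\varepsilon)n.$$

Theorem 1 follows by taking $\delta=\gamma^2/(2C^2)$ and $n>1/\delta$. This quadratic dependence on $\gamma$ is best possible, and the proof also recovers the upper bound of [2] (see Section 3).

**What is new.** Three devices replace the case analyses.

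1. Maximising the product of the coordinates over the *convex hull* of $S$ removes the distinction between types. After rescaling, the optimisation amounts to completing a square.
2. The elementary inequality $|A+A'|\ge|A|+|A'|-1$ lets one count give both the extremal bound and all the structure we need. No point near $(4n/5,4n/5)$ is required.
3. A single step, iterated six times, excludes all points below the stripe.

**What is borrowed.** The preliminary hyperbola estimate is, as I recall, Cameron's argument for the density bound $1/\sqrt e$. The configuration of a supporting line, a box and two small triangles comes from [2]. The idea of combining a translation with a reflection to exclude low points appears in [3]. No result from these papers is assumed.

## 2. Proof of Theorem 2

All implied constants are absolute. By enlarging $C$, we may assume that $\varepsilon$ is smaller than any fixed positive constant, so $\delta$ is small and $n$ is large. A triangle or rectangle in $[0,n]^2$ contains its area plus $O(n)$ points of $[n]^2$, since its boundary meets only $O(n)$ unit cells.

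### Step 1. Choosing coordinates

Let $\tau n^2$ be the maximum of $ij$ over $S$, attained at $u$. The number of points of $[n]^2$ with $ij\le\tau n^2$ is at most the area of the part of $[0,n]^2$ under this hyperbola, which is $(\tau+\tau\ln(1/\tau))n^2$. Since $z$ and $u-z$ cannot both lie in $S$, at least half the lattice points inside the box with corners $0$ and $u$ are missing from $S$. Hence
$$|S|/n^2\le \tau/2+\tau\ln(1/\tau)+O(1/n).$$
The function $\tau/2+\tau\ln(1/\tau)$ increases on $(0,\frac12]$ and is less than $0.597$ at $\frac12$. Therefore $\tau>\frac12$.

Now let $(a,b)$ maximise the product of the coordinates over the convex hull of $S$, so $ab>n^2/2$. **Rescale by $(i,j)\mapsto(i/a,j/b)$**, keeping the name $S$ for the image, which is still sum-free. The grid $[n]^2$ becomes the set $G$ of points of the lattice $\frac1a\mathbb Z\times\frac1b\mathbb Z$ in
$$R=(0,\alpha]\times(0,\beta],\qquad \alpha=n/a,\quad\beta=n/b.$$
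Here $\alpha,\beta\ge1$ and $\alpha\beta<2$, so $\alpha+\beta\le1+\alpha\beta<3$.

Write $\mu(X)=|X\cap G|/(ab)$. For triangles and rectangles in $R$, this is the area up to $O(1/n)$. Call the points of $H=G\setminus S$ *holes*. The hypothesis on $|S|$ gives
$$\mu(H)\le(\tfrac25+\delta)\alpha\beta\le\tfrac25\alpha\beta+2\delta. \tag{1}$$

Put $\ell(x,y)=x+y$. The point $(1,1)$ maximises $xy$ over the convex hull of $S$. Differentiating along the segment from $(1,1)$ to any point of $S$ shows that
$$\ell\le2\quad\text{on }S. \tag{2}$$
Thus $(1,1)$ is a convex combination of points of $S$ on the line $\ell=2$. In particular, $S$ contains points
$$p=(1-s,1+s),\qquad p'=(1+t,1-t),$$
possibly equal, with $0\le s\le\beta-1$ and $0\le t\le\alpha-1$. Note that $s+t<1$.

### Step 2. Counting holes

Consider the two triangles, possibly empty,
$$T=\{(x,y)\in R: x\ge1-s,\ x+y\le1\},\qquad T'=\{(x,y)\in R: y\ge1-t,\ x+y\le1\}.$$
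Exchanging the coordinates if necessary, assume that $|S\cap T|\le|S\cap T'|$. Partition $R$ into $T$ and the three regions
$$
\begin{aligned}
B&=(0,1-s)\times(0,1+s),\\
F&=\{z\in R:1<\ell(z)\le2\}\setminus B,\\
U&=\{z\in R:\ell(z)>2\}.
\end{aligned}
$$
So $B$ is the box under $p$, $F$ is the part of the stripe outside that box, and $U$ is the top right corner, a triangle because $\alpha,\beta<2$. The areas of $T$, $B$ and $U$ are $\frac12s^2$, $1-s^2$ and $\frac12(\alpha+\beta-2)^2$.

Call a hole $z$ *exceptional* if either $z\in F$, or $z\in B$ and $p-z$ is also a hole. Let $E$ be the set of exceptional holes.

**Holes in $B$.** Since $p\in S$, the sets $S\cap B$, $p-(S\cap B)$ and $E\cap B$ partition $G\cap B$. The first two have equal size, so
$$\mu(H\cap B)=\tfrac12\mu(B)+\tfrac12\mu(E\cap B). \tag{3}$$

**Holes in $T\cup F$.** A point $(x,y)\in T+T'$ satisfies $x>1-s$, $y>1-t$ and $x+y\le2$. It follows that $x<1+t\le\alpha$, that $y<1+s\le\beta$, and that $x+y>2-s-t>1$. Hence $T+T'\subseteq F$, and sum-freeness gives
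$$(S\cap T)+(S\cap T')\subseteq E\cap F.$$

Let $k=|S\cap T|$. Then $|E\cap F|\ge2k-1$. Indeed, this is trivial for $k=0$. Otherwise, take $u_1<\dots<u_k$ in $S\cap T$ and $v_1<\dots<v_k$ in $S\cap T'$ in lexicographic order, and use the sums
$$u_1+v_1<\dots<u_k+v_1<\dots<u_k+v_k.$$
Consequently
$$|H\cap(T\cup F)|=|G\cap T|-k+|E\cap F|\ge|G\cap T|+\tfrac12|E\cap F|-\tfrac12. \tag{4}$$

**The total.** By (2), every grid point of $U$ is a hole. We add these holes to those counted in (3) and (4). The terms in $s^2$ cancel, leaving
$$
\begin{aligned}
\mu(H)&\ge\tfrac12+\tfrac12(\alpha+\beta-2)^2+\tfrac12\mu(E)-O(1/n)\\
&=\tfrac25\alpha\beta+\tfrac25\left(\alpha+\beta-\tfrac52\right)^2+\tfrac1{10}(\alpha-\beta)^2+\tfrac12\mu(E)-O(1/n).
\end{aligned}\tag{5}
$$
Comparing with (1), we obtain
$$\alpha=\tfrac54+O(\varepsilon),\qquad\beta=\tfrac54+O(\varepsilon),\qquad\mu(E)=O(\varepsilon^2). \tag{6}$$

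### Step 3. Excluding low points

Put $r=K\varepsilon$. By (6) and $1/n\le\varepsilon^2$, we can fix the absolute constant $K$ so that every square $W\subseteq R$ of side $r$ has $\mu(W)>2\mu(E)$. As $\varepsilon$ is small, we may assume that $r\le\frac1{30}$ and $\alpha\ge\frac65$.

**Claim.** *If $q=(x,y)\in S$ and $\ell(q)\le1-2r$, then there is $q'=(x',y')\in S$ with*
$$\ell(q')\le\ell(q)+2r\qquad\text{and}\qquad y'\ge y+\tfrac16.$$

*Proof.* Let $h=\max(y,\frac45)$, so that $\frac45\le h\le1-2r$, and consider the square
$$W=(2-h-2r,\ 2-h-r)\times(h,\ h+r).$$
It lies in $(1,\frac65)\times(y,1)$, and $2-2r<\ell<2$ on it. In particular $W\subseteq F$. Since $\mu(W)>2\mu(E)$, there is $w\in W\cap G$ such that neither $w$ nor $z=w-q$ belongs to $E$.

As $w\in F\setminus E$, we have $w\in S$. The coordinates of $z$ are positive and smaller than those of $w$, so $z\in G$. Since $z+q=w$, the point $z$ is a hole. Also $1<\ell(z)<2$, so $z\in B\cup F$. But $z$ is not exceptional, so
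$$z\in B\qquad\text{and}\qquad q':=p-z=p+q-w\in S.$$

If $h=y$, the first coordinate of $z$ would exceed $2-y-2r-x\ge1$, contradicting $z\in B$. Thus $h=\frac45$, and
$$y'\ge1+y-(\tfrac45+r)\ge y+\tfrac16,\qquad \ell(q')=2+\ell(q)-\ell(w)\le\ell(q)+2r.\qquad\square$$

If some $q\in S$ had $\ell(q)\le1-12r$, we could apply the Claim six times in succession. This would give a point $(x,y)\in S$ with $x+y\le1$ and $y>1$, which is impossible. Together with (2), this shows that
$$1-12r<\ell\le2\quad\text{on }S.$$
By (6), the value of $\ell$ at the image of an original point $(i,j)$ is
$$\frac{\alpha i+\beta j}{n}=\frac54\cdot\frac{i+j}{n}+O(\varepsilon).$$
Since $r=O(\varepsilon)$, Theorem 2 follows. $\blacksquare$

## 3. Two remarks

**The extremal bound.** If $|S|\ge\frac35n^2$ and $n$ is large, the proof applies with $\delta=0$, and (5) gives $\mu(H)\ge\frac25\alpha\beta-O(1/n)$. This says that $|S|\le\frac35n^2+O(n)$, which is the theorem of Elsholtz and Rackham.

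**Sharpness.** For $\frac12\le\lambda\le1$, the sum-free stripe $\lambda n\le i+j<2\lambda n$ has density
$$1-\tfrac12\lambda^2-2(1-\lambda)^2+O(1/n)=\tfrac35-\tfrac52\left(\lambda-\tfrac45\right)^2+O(1/n).$$
For $0<\gamma<\frac15$ and $\lambda=\frac45+\gamma$, it violates the conclusion of Theorem 1 for all large $n$. So Theorem 1 requires $\delta\le\frac52\gamma^2$, and our value of $\delta$ is optimal up to a constant factor.
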